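\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bom}{\boldsymbol{\omega}}

\begin{document}

\title{Bose-Einstein condensation at constant pressure:\\
bounds on the transition temperature for arbitrarily strong interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Upper bounds on the condensation temperature at constant pressure are
proved for the many-body Hamiltonian, without restriction on the
pressure or the coupling. Bosons with a hard core of diameter $a$ do
not condense at any pressure if $T\ge 8\pi\hbar^2/ma^2$, whatever
other forces act between them. For steep repulsive potentials, and for
Yukawa potentials of any strength and range, the equation for the
transition temperature found in \cite{YP} is extended to all couplings
as an inequality that holds up to a constant factor.
\end{abstract}
\maketitle

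\section{Introduction}
Condensation along an isobar has been studied for the ideal gas
\cite{IU} and in mean-field theories \cite{Kita,YP}. In the weakly
non-ideal gas model, Poluektov \cite{YP} found a transition
temperature that grows without limit with the pressure. Dai and Xie
\cite{DX}, on the other hand, argued from an analogy with the
gas-liquid transition that a real Bose gas has a temperature above
which no pressure can condense it. The rigorous upper bounds of
Seiringer and Ueltschi \cite{SU} and of Nam, Nguyen, Stuhl and Suhov
\cite{NNSS} do not settle this question. They concern the dilute gas
and rely on a negative chemical potential, whereas a compressed gas
has a large positive one. Lieb \cite{Lieb} proved that a hard core
suppresses exchange at high temperature in the second virial
coefficient. Here exchange paths of every length are estimated at
arbitrary density. This proves that a limiting temperature exists for
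particles with a hard core, and gives a non-perturbative counterpart
of the transition equation of \cite{YP}.

\section{Models of an ideal and a weakly non-ideal Bose gas}
We first recall the formulas with which the results will be compared.
The particles are spinless, their mass is $m$, and
\begin{equation}\label{Lam}
 \Lambda=\Big(\frac{2\pi\hbar^2}{mT}\Big)^{1/2},\qquad
 \lambda=\frac{\Lambda}{\sqrt{4\pi}} .
\end{equation}
An ideal gas of density $n$ condenses at the temperature $T_B$ at which
$n\Lambda^3=\zeta(3/2)$. At a given pressure $p$ it condenses at the
temperature $T_{P0}\propto p^{2/5}$ at which $p=\zeta(5/2)T/\Lambda^3$.
In the model of \cite{YP1,YP} the interaction energy is
$\upsilon N^2/V$, and the transition temperature $T_P$ solves
\begin{equation}\label{MF}
 p=\zeta(5/2)\frac{T}{\Lambda^3}+[\zeta(3/2)]^2\frac{\upsilon}{\Lambda^6}.
\end{equation}
Thus $T_P<T_{P0}$, and $T_P\propto p^{1/3}$ at high pressure. This
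model is the mean-field description of a weak long-range pair
potential $U$, with $\upsilon=\frac12\int U\,dx$.

\section{Model of a Bose gas with arbitrarily strong interaction}
Let $N$ bosons occupy a periodic cube $\Omega$ of volume $V=L^3$, with
\begin{equation}\label{H}
 H=-\frac{\hbar^2}{2m}\sum_{i=1}^N\Delta_i+W(x_1,\dots,x_N).
\end{equation}
The function $W$ is measurable, symmetric and bounded below. It may
equal $+\infty$; an unbounded $W$ is understood as the limit of
$\min(W,j)$, $j\to\infty$. For a pair potential,
$W=\sum_{i<j}\sum_{l\in\mathbb Z^3}U(|x_i-x_j+Ll|)$.

Let $\gamma(x,y)\ge0$ be the one-particle density matrix, and put
\begin{equation}\label{X}
 X(\kappa)=\frac1V\int_\Omega\!\int_\Omega
 e^{\kappa\,{\rm dist}(x,y)/\lambda}\,\gamma(x,y)\,dx\,dy ,
\end{equation}
where dist is the periodic distance. The number $N_0=X(0)$ is the
occupation of the zero-momentum state. For translation-invariant $W$
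it is the largest eigenvalue of $\gamma$. We call the gas
\emph{normal} if, for some $\kappa>0$, $X(\kappa)$ stays bounded as
$L\to\infty$. A normal gas has exponentially decaying off-diagonal
correlations and no condensate.

In the grand canonical ensemble with chemical potential $\mu$ and
partition function $Z$, we define $p$ and $n$ as the lower limits of
$T\ln Z/V$ and $\langle N\rangle/V$ as $L\to\infty$. The transition
temperature $T_c(p)$ is the supremum of the temperatures at which some
state of pressure $p$ is not normal. Two results will be proved.

\medskip\noindent
{\bf Result 1.} \emph{Suppose that $W=+\infty$ whenever two particles
are closer than $a$, and let $W$ be otherwise arbitrary. If
$\Lambda\le a/2$, then for every $L\ge a$ and every $N$ with nonzero
partition function}
\begin{equation}\label{R1}
 N_0\le 35\,\frac NV\,\Lambda^3<9,\qquad X(\kappa)\le C,
\end{equation}
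\emph{with absolute constants $\kappa,C>0$. Hence, at every pressure,}
\begin{equation}\label{Tmax}
 T_c(p)\le\frac{8\pi\hbar^2}{ma^2}.
\end{equation}

Attraction, many-body forces, walls and external fields are all
allowed here. The bounds $N_0<9$ and $X(\kappa)\le C$ survive
averaging over $N$ or $V$, so they hold in the grand canonical and
isobaric ensembles as well.

The second result concerns two classes of pair potentials.
\begin{itemize}
\item[(S)] Steep potentials: $U\ge0$ is not identically zero, is
finite at large $r$, and $r^sU(r)$ is non-increasing for some $s>3$.
Examples are hard spheres and $Ar^{-s}$.
\item[(Y)] Yukawa potentials $U=Ae^{-r/R}/r$, with any $A,R>0$.
\end{itemize}
Define the interaction constant at the scale $r$ by
$\upsilon(r)=\frac12\int_{|x|>r}U\,dx$.

\medskip\noindent
{\bf Result 2.} \emph{If a gas of class {\rm(S)} or {\rm(Y)} is not
normal, then}
\begin{equation}\label{R2}
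 p\ge c\left[\frac{T}{\Lambda^3}+\frac{\upsilon(K\lambda)}{\Lambda^6}\right],
 \qquad n\Lambda^3\ge c .
\end{equation}
\emph{Here $K$ is an absolute constant. The constant $c>0$ depends only
on $s$ in class {\rm(S)} and is absolute in class {\rm(Y)}.}

\medskip
In the proofs, lengths are measured in units of $\lambda$ and energies
in units of $T$. The Gibbs operator is then $e^{-H}$ with
$H=-\Delta+W$.

\section{Density matrix of a non-ideal Bose gas}
We use the Feynman-Kac representation \cite{Feyn,Gin}. The canonical
partition function $Z_N$ is an integral, with positive weight, over
$N$ trajectories on the time interval $[0,1]$ whose end points are a
permutation of their starting points. Brackets
$\langle\cdot\rangle$ denote the average with this weight.

The density matrix contains one open path, formed by $k\ge1$
particles, which we unfold from $\Omega$ to $\mathbb R^3$. Extend $W$
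periodically and let $H$ act on
$\mathcal H_k=L^2(\mathbb R^{3k})\otimes L^2_{\rm sym}(\Omega^{N-k})$.
Let $\mathcal K_k$ be the kernel of $e^{-H}$ traced over the second
factor. Sorting the permutations by the length of the cycle through
the first particle gives
$\gamma(x,y)=\sum_{k\ge1}\sum_{l\in\mathbb Z^3}\gamma_k(x,y+Ll)$, where
\begin{equation}\label{gk}
 \gamma_k(x_0,x_k)=\frac1{Z_N}\int
 \mathcal K_k(x_1,\dots,x_k;\,x_0,\dots,x_{k-1})\,dx_1\cdots dx_{k-1}.
\end{equation}
Therefore
\begin{equation}\label{Xk}
 X(\kappa)\le\sum_{k\ge1}X_k(\kappa),\qquad
 X_k(\kappa)=\frac1V\int_\Omega dx\int_{\mathbb R^3}dy\;
 e^{\kappa|x-y|}\gamma_k(x,y).
\end{equation}

The open path will be compared with $k$ particles that take no part in
exchange. A \emph{ring} is a closed path
$\omega:[0,1]\to\mathbb R^3$ whose projection to $\Omega$ is the
trajectory of a single particle. Lattice translates count as different
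rings. The symbol $\sum_{\bom}$ denotes the sum over ordered
$k$-tuples $\bom=(\omega_1,\dots,\omega_k)$ of rings of $k$ different
particles. With $\alpha=\pi/8$, put
\begin{equation}\label{M}
 h_b(\omega)=\exp\Big(-\alpha\int_0^1|\omega(t)-b|^2dt\Big),\qquad
 M_k(b_1,\dots,b_k)=\Big\langle\sum_{\bom}\prod_{j=1}^k h_{b_j}(\omega_j)\Big\rangle .
\end{equation}
For points $q_0,\dots,q_k\in\mathbb R^3$ let $b_j=(q_j+q_{j-1})/2$ and
$\xi_j=(q_j-q_{j-1})/2$. We show that, for every $W$,
\begin{equation}\label{main}
 X_k(\kappa)\le\frac{C_\kappa}{8^kV}\int_\Omega dq_0\int dq_1\cdots dq_k\;
 M_k(b_1,\dots,b_k)\prod_{j=1}^k e^{-\alpha|\xi_j|^2+2\kappa|\xi_j|},
\end{equation}
where $C_\kappa$ depends only on $\kappa$, and $C_0=1$. Both sides are
linear in the state, so (\ref{main}) then holds in the grand canonical
ensemble too.

It suffices to take $W$ bounded and to confine the $k$ distinguished
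particles to a large ball with Dirichlet conditions. Indeed, after
multiplication by $Z_N$ both sides are positive path integrals, and
the two restrictions are removed by monotone and dominated
convergence.

The first step is a trace inequality. Let $\phi_t$ and $\Phi$ be smooth
real functions of the $k$ distinguished coordinates, with $\Phi$
independent of $t$. Then
\begin{equation}\label{tr}
 \partial_t\phi_t+|\nabla\phi_t|^2\le-\Phi\quad(0\le t\le1)
 \qquad\Longrightarrow\qquad
 \big\|e^{\phi_1}e^{-H}e^{-\phi_0}\big\|_1\le\Tr e^{-H-\Phi},
\end{equation}
where $\|\cdot\|_1$ is the trace norm. The proof combines the weighted
$L^2$ estimate of Gaffney, Davies and Grigor'yan \cite{GDG} with the
antisymmetric tensor argument known for matrix exponentials
\cite{Bhatia}. Real exponential weights inside a trace were used for
correlation bounds by Koma and Tasaki \cite{KT}.

For $\psi_t=e^{\phi_t}e^{-tH}e^{-\phi_0}\psi_0$, integration by parts gives
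\begin{equation}\label{gaf}
 \frac12\frac{d}{dt}\|\psi_t\|^2
 =-\big(\psi_t,[H-\partial_t\phi_t-|\nabla\phi_t|^2]\psi_t\big)
 \le-\big(\psi_t,[H+\Phi]\psi_t\big)
\end{equation}
in the sense of quadratic forms. Let $E_1\le E_2\le\dots$ be the
eigenvalues of $H+\Phi$, and let $z_1\ge z_2\ge\dots$ be the singular
values of $e^{\phi_1}e^{-H}e^{-\phi_0}$. By (\ref{gaf}),
$z_1\le e^{-E_1}$. The same calculation applies on the $j$th
antisymmetric power of $\mathcal H_k$, with $H$, $\Phi$ and $\phi_t$
replaced by their sums over the $j$ copies. There it gives
$z_1\cdots z_j\le e^{-E_1}\cdots e^{-E_j}$. By Weyl's majorization
lemma \cite{Bhatia}, these inequalities for all $j$ imply
$\sum_i z_i\le\sum_i e^{-E_i}$. This is (\ref{tr}).

The second step is to cut the open path into its $k$ legs. Let
$g(x)=e^{-\alpha|x|^2}$, so that $\int g^2=8$. In (\ref{gk}),
(\ref{Xk}) insert $1=\frac18\int g(x_j-q_j)^2dq_j$ for $j=0,\dots,k$.
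The integrand is invariant under a common lattice shift of all
variables, so the restriction $x_0\in\Omega$ can be traded for
$q_0\in\Omega$. We also use
$|x_k-x_0|\le|x_0-q_0|+|x_k-q_k|+2\sum_j|\xi_j|$. At fixed $q_j$, the
remaining integral over $x_0,\dots,x_k$ equals $\Tr(OS)$, where
\begin{equation}\label{OS}
\begin{gathered}
 S=\prod_{j=1}^k g(x_j-q_j)\;e^{-H}\prod_{j=1}^k g(x_j-q_{j-1}),\\
 (O\psi)(x_0,\dots,x_{k-1})=\tilde g(x_0-q_0)\int\tilde g(x_k-q_k)\,
 \psi(x_1,\dots,x_k)\,dx_k ,
\end{gathered}
\end{equation}
and $\tilde g(x)=g(x)e^{\kappa|x|}$. The operator $O$ is a permutation
of coordinates followed by a rank-one operator in one coordinate. Hence
$\|O\|\le\int\tilde g^2\equiv8C_\kappa$ and
$\Tr(OS)\le8C_\kappa\|S\|_1$.

To estimate $\|S\|_1$, regard $y=(x_j-b_j)_j$ and $\xi=(\xi_j)_j$ as
vectors in $\mathbb R^{3k}$, and take
\begin{equation}\label{phi}
 \phi_t=\alpha\left[\frac{\sqrt2\,\xi\cdot y}{\cos\vartheta}
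 -\Big(|y|^2+\frac12|\xi|^2\Big)\tan\vartheta\right],\qquad
 \vartheta=\frac\pi2\Big(t-\frac12\Big).
\end{equation}
Since $d\vartheta/dt=4\alpha>1$, direct calculation gives
\begin{equation}
\begin{gathered}
 \partial_t\phi_t+|\nabla\phi_t|^2=-4\alpha^2|y|^2\le-\alpha|y|^2,\\
 \phi_0=\alpha|y+\xi|^2-\frac\alpha2|\xi|^2,\qquad
 \phi_1=-\alpha|y-\xi|^2+\frac\alpha2|\xi|^2 .
\end{gathered}
\end{equation}
Thus $S=e^{-\alpha|\xi|^2}e^{\phi_1}e^{-H}e^{-\phi_0}$, and (\ref{tr})
yields
\begin{equation}\label{S1}
 \|S\|_1\le e^{-\alpha|\xi|^2}\,\Tr e^{-H-\alpha|y|^2}
 \le e^{-\alpha|\xi|^2}Z_N\,M_k(b_1,\dots,b_k).
\end{equation}
The last step is the Feynman-Kac formula. In the trace over
$\mathcal H_k$ the $j$th distinguished particle is a ring with weight
$h_{b_j}$. The symmetrization factor $1/(N-k)!$ equals the factor
$1/N!$ in $Z_N$ times the number of ordered $k$-tuples of particles.
Collecting the factors proves (\ref{main}).

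\section{Bose gas with a hard core at constant pressure}
By Jensen's inequality,
$\prod_jh_{b_j}(\omega_j)\le\int_0^1\prod_jg(\omega_j(t)-b_j)\,dt$.
At every time $t$ the particle positions have the equilibrium
distribution. Hence
\begin{equation}\label{Mpos}
 M_k\le\Big\langle\sum_{y_1,\dots,y_k}\prod_{j=1}^k g(y_j-b_j)\Big\rangle ,
\end{equation}
where the $y_j$ are distinct points of the periodically repeated
particle configuration. We insert this in (\ref{main}) with $\kappa=0$,
trade $q_0\in\Omega$ for $y_1\in\Omega$, and use
\[
 |y_j-b_j|^2+|\xi_j|^2=\tfrac12|y_j-q_{j-1}|^2+\tfrac12|y_j-q_j|^2 .
\]
The integrals over the $q_j$ now separate. The two outer ones give
$(2\pi/\alpha)^{3/2}=64$ each, and the $j$th inner one gives
$8^{3/2}e^{-\alpha|y_{j+1}-y_j|^2/4}$. As a result,
\begin{equation}\label{chain}
 X_k(0)\le\frac{512}{V}\Big\langle\sum_{y_1\in\Omega}\ \sum_{y_2,\dots,y_k}\
 \prod_{j=1}^{k-1}\sqrt8\,e^{-\alpha|y_{j+1}-y_j|^2/4}\Big\rangle .
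\end{equation}
This has the form of Feynman's effective-mass approximation for helium
\cite{Feyn}, with the mass $\pi m/8$. Here it is an inequality valid
for every interaction.

Now assume a hard core with $a\ge2\Lambda=4\sqrt\pi$, so that
$\alpha a^2/4\ge\pi^2/2$. Comparing volumes, the number of other
centers within the distance $ra$ of a given one is zero for $r<1$, and
for $r\ge1$ it is at most $(2r+1)^3-1\le4r^4+19r^2+3$. In every allowed
configuration, therefore,
\begin{equation}\label{pack}
 \sum_{y'\ne y}e^{-\alpha|y'-y|^2/4}
 \le\int_1^\infty(4r^4+19r^2+3)\,\pi^2r\,e^{-\pi^2r^2/2}dr
 =e^{-\pi^2/2}\Big(26+\frac{54}{\pi^2}+\frac{32}{\pi^4}\Big)<0.23 .
\end{equation}
Since $0.23\sqrt8<2/3$, summing successively over $y_k,\dots,y_2$ gives
\begin{equation}\label{geo}
 X_k(0)\le512\,\frac NV\Big(\frac23\Big)^{k-1},\qquad
 N_0\le\frac{1536}{(4\pi)^{3/2}}\frac NV\Lambda^3\le35\,\frac NV\Lambda^3 .
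\end{equation}
The spheres do not overlap, so $N\Lambda^3/V\le Na^3/8V\le3/4\pi$, and
$N_0<9$.

The sum $\sum_yg(y-b)$ over an allowed configuration is bounded by an
absolute constant. Equations (\ref{main}) and (\ref{Mpos}) thus give
$X_k(1)\le C^k$. By H\"older's inequality,
$X_k(\kappa)\le X_k(0)^{1-\kappa}X_k(1)^\kappa$. For a small absolute
$\kappa>0$ the right side decreases geometrically in $k$. This proves
Result 1.

\section{Repulsive Bose gas above the condensation temperature}
From now on the ensemble is grand canonical and $U\ge0$ is a
non-increasing pair potential. Dropping the interactions of the open
path gives the known bound
$\gamma_k(x,y)\le e^{k\mu}(4\pi k)^{-3/2}e^{-|x-y|^2/4k}$
(see \cite{SU}). Hence \emph{the gas is normal for $\mu<0$}. To reach
positive $\mu$, we separate the rings that behave as if they had a
hard core.

Let $K\ge1$ and $L\ge 8K$. For a ring $\omega$, let $I_\omega$ be the
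set of times at which no other particle is within the distance $K$.
Call $\omega$ \emph{isolated} if $|I_\omega|\ge3/4$, and \emph{crowded}
otherwise. For any $I\subset[0,1]$ with $|I|\ge3/4$, Jensen's
inequality gives
\begin{equation}\label{jen}
 h_b(\omega)\le h_b(\omega)^{1/2}\le\frac43\int_I\chi(\omega(t)-b)\,dt,
 \qquad\chi(x)=e^{-3\alpha|x|^2/8}.
\end{equation}
At a fixed time the points $\omega(t)$ with $t\in I_\omega$ are at
least a unit distance apart. In every configuration, therefore,
\begin{equation}\label{G}
 \sum_{\omega\ \rm isolated}h_b(\omega)^{1/2}\le G,
\end{equation}
where $G\ge1$ is an absolute constant, independent of $K$.

Isolated rings $\omega,\omega'$ of different particles satisfy
$\|\omega-\omega'\|\ge\sqrt3K/2$ in the norm of $L^2[0,1]$. If
$|b-b'|\le K/4$, it follows that
$\|\omega-b\|^2+\|\omega'-b'\|^2\ge K^2/8$. The sum of
$h_b(\omega)h_{b'}(\omega')$ over all such pairs is then at most
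$G^2D(b-b')$, where $D(x)=e^{-\alpha K^2/16}$ for $|x|\le K/4$ and
$D(x)=1$ otherwise.

Suppose that the crowded rings obey
\begin{equation}\label{crit}
 \Big\langle\sum_{\bom\ \rm all\ crowded}\ \prod_{j=1}^k h_{b_j}(\omega_j)\Big\rangle
 \le\sigma^k\qquad\text{for all }k,\ b_1,\dots,b_k .
\end{equation}
Group the indices in $M_k$ into the pairs $(1,2),(3,4),\dots$, and
specify which rings are crowded. The isolated rings are summed first,
using the pair bound when both members of a pair are isolated and
(\ref{G}) otherwise. Then (\ref{crit}) is applied to the rest. Adding
all the cases gives
\begin{equation}
 M_k\le(G+\sigma)\prod_{i\le k/2}
 \big[G^2D(\xi_{2i-1}+\xi_{2i})+2G\sigma+\sigma^2\big],
\end{equation}
because $b_{2i}-b_{2i-1}=\xi_{2i-1}+\xi_{2i}$. In (\ref{main}) we pass
to the variables $\xi_j$, whose Jacobian cancels $8^{-k}$. This gives
$X_k(1)\le CQ^{\lfloor k/2\rfloor}$, with
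\begin{equation}
 Q=\int\!\!\int e^{-\alpha(|\xi|^2+|\xi'|^2)+2|\xi|+2|\xi'|}
 \big[G^2D(\xi+\xi')+2G\sigma+\sigma^2\big]\,d\xi\,d\xi' .
\end{equation}
By dominated convergence, $Q\to0$ as $K\to\infty$ and $\sigma\to0$. We
fix absolute constants $K\ge1$ and $0<\sigma\le1$ with $Q\le1/2$. Then
\emph{the gas is normal if (\ref{crit}) holds for all large $L$}.

To verify (\ref{crit}), let $\nu$ be the translation-invariant Wiener
measure on closed paths of duration one in $\mathbb R^3$. Its mass per
unit volume is $(4\pi)^{-3/2}$. Replacing $\omega(t)$ by its time
average increases $h_b$, so
\begin{equation}\label{nu}
 \int h_b\,d\nu\le(4\pi)^{-3/2}(\pi/\alpha)^{3/2}<1 .
\end{equation}
Denote the configuration of all trajectories by $\eta$. For a pair
potential $w$, let $\mathcal E_w(\bom|\eta)$ be the time-integrated
periodic interaction of additional rings $\bom$ with each other and
with $\eta$. The definition of the grand canonical weight gives the
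standard insertion identity: for $F\ge0$,
\begin{equation}\label{ins}
 \Big\langle\sum_{\bom}F(\bom,\eta\setminus\bom)\Big\rangle
 =\int\Big\langle F(\bom,\eta)\,e^{k\mu-\mathcal E_U(\bom|\eta)}\Big\rangle
 \prod_{j=1}^k d\nu(\omega_j).
\end{equation}
A crowded ring has a neighbor within the distance $K$ for at least a
quarter of the time. Adding the energies of the $k$ rings counts each
pair at most twice. Hence, for non-increasing $w\ge0$,
\begin{equation}\label{crowd}
 \mathcal E_w(\bom|\eta\setminus\bom)\ge k\,w(K)/8
 \qquad\text{if all }\omega_j\text{ are crowded}.
\end{equation}
By (\ref{nu})--(\ref{crowd}) with $w=U$, the left side of (\ref{crit})
is at most $e^{k(\mu-U(K)/8)}$. The gas is therefore normal if
\begin{equation}\label{mu1}
 \mu\le U(K)/8-\tau,\qquad \tau\equiv2+\ln(1/\sigma).
\end{equation}
In particular, it is normal for all $\mu$ if $U(K)=\infty$.

\section{Yukawa Bose gas above the condensation temperature}
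For a weak long-range potential, (\ref{mu1}) misses the mean field of
the distant particles. We now recover it for class (Y) with $R>K$.
Write $U=2\upsilon Y_R$, where $\upsilon=2\pi AR^2$ and
$Y_R(x)=e^{-|x|/R}/(4\pi R^2|x|)$ is a probability density. We show
that, for a small absolute constant $\epsilon>0$, the gas is normal if
\begin{equation}\label{mu2}
 0\le\mu\le u-\tau,\qquad u\equiv\epsilon\upsilon .
\end{equation}
The argument adapts to rings the isotropic averaging method developed
by Thoma for the classical Coulomb gas \cite{Thoma}. For $0<\ell<R$,
Fourier transformation gives
\begin{equation}\label{split}
 (1-\delta)\,Y_\ell*U=U-w,\qquad \delta=\ell^2/R^2,\qquad
 w=2\upsilon\delta\,Y_\ell .
\end{equation}
Put $h_b^{(0)}=h_b$ and $h^{(i+1)}_b=\int Y_\ell(y)h^{(i)}_{b+y}\,dy$.
Let $\Xi_i$ be the smallest number, not less than $e^{-\tau}$, such that
$\langle\sum_{\bom}\prod_jh^{(i)}_{b_j}(\omega_j)\rangle\le\Xi_i^k$
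for all $k$ and $b_j$. Averaging over the $b_j$ shows that
$\Xi_{i+1}\le\Xi_i$. By (\ref{nu}) and (\ref{ins}),
$\Xi_0\le e^\mu<\infty$.

Modify each of $k$ given rings independently, as follows. With
probability $\delta$ delete it, and otherwise translate it by a random
vector with density $Y_\ell$. Let $\bom'$ be the $k'$ rings obtained,
and let $\mathsf E$ denote the average over this procedure. The mean
interaction of a ring with a particle of $\eta$ becomes $U-w$. That of
two rings becomes $(1-\delta)Y_\ell*(U-w)\le U-w$. Since
$\mathsf Ek'=(1-\delta)k$ and $\mu+\tau\le u$, Jensen's inequality gives
\begin{equation}\label{avg}
 e^{k\mu-\mathcal E_U(\bom|\eta)+\mathcal E_w(\bom|\eta)}
 \le e^{k\delta u}\;\mathsf E\,
 e^{k'\mu-(k-k')\tau-\mathcal E_U(\bom'|\eta)} .
\end{equation}
Multiply by $\prod_jh^{(i)}_{b_j}(\omega_j)$, integrate over the rings
with $\nu$, and average over $\eta$. By (\ref{nu}), each deleted ring
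contributes at most $\delta e^{-\tau}\le\delta\,\Xi_{i+1}$. For the
other rings, the translation invariance of $\nu$ turns $h^{(i)}$ into
$h^{(i+1)}$, so by (\ref{ins}) they contribute at most
$[(1-\delta)\Xi_{i+1}]^{k'}$. Summing over the set of deleted rings,
we obtain
\begin{equation}\label{key}
 \Big\langle\sum_{\bom}e^{\mathcal E_w(\bom|\eta\setminus\bom)}
 \prod_{j=1}^kh^{(i)}_{b_j}(\omega_j)\Big\rangle
 \le\big(e^{\delta u}\,\Xi_{i+1}\big)^k .
\end{equation}
There are two cases, separated by an absolute constant $\ell_0\ge1$
chosen below. We take $L>2R$.

\emph{Weak coupling: $R/\sqrt u\ge\ell_0$.} Choose $\ell=R/\sqrt u$,
which is less than $R$ because $u\ge\tau\ge2$. Then $\delta u=1$ and
$w=2Y_\ell/\epsilon$. Since $\mathcal E_w\ge0$, (\ref{key}) gives
$\Xi_0\le e\,\Xi_1\le e^2\Xi_2$.

Call a ring \emph{light} if its time-integrated $w$-interaction with
all other particles is at most $4$. Its instantaneous $w$-interaction
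is then at most $16$ on a set of times $J_\omega$ with
$|J_\omega|\ge3/4$. Any two points of a cube of side $\ell$ interact
with $w\ge1/(C\epsilon\ell^3)$. At a fixed time, such a cube therefore
contains at most $1+16C\epsilon\ell^3$ points $\omega(t)$ of light
rings with $t\in J_\omega$. Also
$Y_\ell*Y_\ell=e^{-|x|/\ell}/8\pi\ell^3$, so that
$Y_\ell*Y_\ell*\chi\le C\ell^{-3}e^{-|x|/\ell}$ for $\ell\ge1$. Using
(\ref{jen}) with $I=J_\omega$ and summing over cubes, we find
\begin{equation}
 \sum_{\omega\ \rm light}h^{(2)}_b(\omega)\le C'(\ell_0^{-3}+\epsilon)
\end{equation}
in every configuration, with an absolute constant $C'$.

If none of $k$ rings is light, then $\mathcal E_w\ge2k$. By (\ref{key})
with $i=2$, such tuples contribute at most
$(\Xi_3/e)^k\le(\Xi_2/e)^k$. Separating light rings from the others
thus gives
\begin{equation}
 \Xi_2\le\max\big\{e^{-\tau},\ C'(\ell_0^{-3}+\epsilon)+\Xi_2/e\big\}.
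\end{equation}
Fix $\ell_0$ with $4C'\ell_0^{-3}\le e^{-\tau}$, and require
$4C'\epsilon\le e^{-\tau}$. Since $\Xi_2$ is finite, it follows that
$\Xi_2=e^{-\tau}$. Hence $\Xi_0\le e^{2-\tau}=\sigma$, which implies
(\ref{crit}).

\emph{Strong coupling: $R/\sqrt u<\ell_0$.} Choose $\ell=K$. Then
$\delta u>K^2/\ell_0^2$, and
\begin{equation}
 \theta\equiv e^{\delta u-w(K)/8}
 =\exp\Big[-\delta u\Big(\frac1{16\pi eK^3\epsilon}-1\Big)\Big]
 \le\frac{\sigma}{2G}
\end{equation}
once the absolute constant $\epsilon$ is small enough. By
(\ref{crowd}) and (\ref{key}), the left side of (\ref{crit}) is at most
$(\theta\,\Xi_0)^k$. Together with (\ref{G}), this gives
$\Xi_0\le G+\theta\,\Xi_0$. Thus $\Xi_0\le2G$ and
$\theta\,\Xi_0\le\sigma$. Again (\ref{crit}) holds, and normality in
the range (\ref{mu2}) is proved.

\section{Repulsive Bose gas at constant pressure}
It remains to pass from the chemical potential to the pressure. Put
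$\bar\upsilon=\upsilon(K)$. In class (S),
$\bar\upsilon\le2\pi K^3U(K)/(s-3)$. In class (Y) with $R\le K$,
$\bar\upsilon=2\pi Ae^{-K/R}(KR+R^2)\le4\pi K^3U(K)$. In these two cases
we use (\ref{mu1}). In class (Y) with $R>K$ we use (\ref{mu2}) and
$\bar\upsilon\le\upsilon$. After decreasing $\epsilon$ to a constant in
$(0,1]$ that depends at most on $s$, we conclude that a gas which is
not normal has $\bar\upsilon<\infty$ and
\begin{equation}\label{mustar}
 \mu\ge\mu_*\equiv\max\{0,\ \epsilon\bar\upsilon-\tau\}.
\end{equation}

A trial state bounds $p_L(\mu)=\ln Z/V$ from below. Take a cubic
lattice whose spacing $d\in[8K,16K]$ divides $L$, and place a unit cube
at each site. Independently, with probability $f$, put one particle
into the Dirichlet ground state of each cube, at the energy $3\pi^2$.
Cubes whose sites differ by $d\,l$, $l\in\mathbb Z^3\setminus\{0\}$,
are at least $d|l|/2$ apart. The balls of radius $d/8$ centered at the
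points $d\,l/4$ are disjoint, have volume greater than one, and lie in
$K\le|x|\le d|l|/2$. Since $U$ is non-increasing,
$\frac12\sum_{l\ne0}U(d|l|/2)\le\bar\upsilon$. The Gibbs variational
principle then gives
\begin{equation}
 p_L(\mu)\ge\frac f{d^3}\Big[\mu-3\pi^2-f\bar\upsilon+\ln\frac1f\Big].
\end{equation}
With $f=\min\{\epsilon/2,\,e^{-\tau-3\pi^2-1}\}$ this becomes
\begin{equation}\label{plow}
 p_L(\mu_*)\ge c_1(2+\epsilon\bar\upsilon),\qquad c_1=\frac f{2(16K)^3}.
\end{equation}
The pressure increases with $\mu$. Restoring the units, we get the
first inequality in (\ref{R2}).

The pressure is at most that of the ideal gas. There is therefore a
constant $\mu'\le-1$, depending only on $c_1$, with $p_L(\mu')\le c_1$.
By convexity of $p_L$, for $\mu\ge\mu_*$,
\begin{equation}
 \frac{\langle N\rangle}V\ge\frac{p_L(\mu_*)-p_L(\mu')}{\mu_*-\mu'}
 \ge\frac{c_1(1+\epsilon\bar\upsilon)}{|\mu'|+\epsilon\bar\upsilon}
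 \ge\frac{c_1}{|\mu'|}.
\end{equation}
This completes the proof of Result 2.

We return to ordinary units to draw the consequences. In both classes,
(\ref{R2}) gives
\begin{equation}\label{univ}
 T_c(p)\le C\,T_{P0},
\end{equation}
and at a given density the gas is normal for $T>C\,T_B$. The constant
does not depend on the strength or range of the potential.

For a Yukawa potential with $R\ge\Lambda(T_P)$ we have
$\upsilon(K\lambda)\ge e^{-K}\upsilon$ at all $T\ge T_P$. By
(\ref{MF}), the lower bound on the pressure in (\ref{R2}) is then at
least an absolute constant times $(T/T_P)^{5/2}p$. For an inverse
power, $\upsilon(K\lambda)=2\pi A(K\lambda)^{3-s}/(s-3)$. Consequently
\begin{equation}\label{cons}
 T_c(p)\le C\,T_P\quad\big(\text{Yukawa},\ R\ge\Lambda(T_P)\big),\qquad
 T_c(p)\le C_s\frac{\hbar^2}{m}\Big(\frac pA\Big)^{2/(s+3)}\quad(U=Ar^{-s}).
\end{equation}
Since $2/(s+3)<1/3$, the ratio $T_c/T_P$ tends to zero at high pressure
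for inverse powers, whatever fixed value is assigned to $\upsilon$. By
(\ref{Tmax}), the same is true for particles with a hard core.

For hard spheres the constant in (\ref{univ}) can be made explicit. A
state that is not normal has $\mu\ge0$ and, by Result 1, $a<2\Lambda$.
Take cubes of side $2.3\Lambda$ separated by corridors of width
$2\Lambda$, with at most one particle in each cube. These particles do
not interact. By Poisson summation, the one-particle Dirichlet
partition function of a cube is at least $(2.3-\frac12)^3$. The
variational principle gives
\[
 \frac{p\Lambda^3}{T}\ge\frac{\ln(1+1.8^3)}{4.3^3}>0.0241>5^{-5/2}\zeta(5/2),
\]
that is, $T<5T_{P0}$. Thus hard spheres satisfy, at all pressures,
\begin{equation}\label{HS}
 T_c(p)\le\min\Big\{5\,T_{P0}(p),\ \frac{8\pi\hbar^2}{ma^2}\Big\}.
\end{equation}

\section{Conclusion}
Inequality (\ref{main}) controls the exchange paths of a Bose system
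with any potential energy. For particles with a hard core it shows that
no pressure produces a condensate above $8\pi\hbar^2/ma^2$. This proves,
for such particles, the existence of the limiting temperature proposed
in \cite{DX}. For steep and Yukawa potentials, the transition equation
(\ref{MF}) of \cite{YP} is replaced by the necessary condition
(\ref{R2}), valid at every coupling. In it the interaction constant
contains only the part of the potential beyond a fixed multiple of the
thermal wavelength.

All these results are upper bounds, and their constants are not
optimized. In the dilute limit at fixed density the estimates of
\cite{SU,NNSS} are sharper. The existence of a condensate at lower
temperatures, recently announced for dilute hard spheres \cite{OAI},
is neither proved nor used here.

\end{document}
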